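# Which symmetry groups admit rich words?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group of morphisms and antimorphisms of $A^*$. Pelantová and Starosta characterized $G$-rich words, and showed that an almost $G$-rich word can exist only if $G$ is generated by involutive antimorphisms. They asked whether every such group admits a $G$-rich word.

We prove that every such group admits an almost $G$-rich word over $A$, and a $G$-rich word once one fixed letter is added to $A$. Without the extra letter the answer is no, and the least possible defect can be arbitrarily large. Every finite Coxeter group admits a rich word over its root system. We also prove an exact formula for the $G$-defect, which removes the uniform recurrence hypothesis from their characterization of almost $G$-richness by finite defect.

## 1. Introduction

### Definitions

We follow [PS2]. Let $A$ be a finite alphabet with at least two letters. Let $G$ be a finite group of morphisms and antimorphisms of $A^*$ that contains an antimorphism. Every element of $G$ permutes $A$. Write $G^+$ for the index-two subgroup of morphisms, $G^-=G\setminus G^+$, and $R$ for reversal.

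The orbit of a word $w$ is denoted $[w]$, and words in the same orbit are *equivalent*. A *$G$-palindrome* is a word fixed by an element of $G^-$. This property depends only on the orbit.

An infinite word over $A$ is assumed to contain every letter. It is *closed* if its set of factors is $G$-invariant. Closed words are recurrent.

The *graph of symmetries* $\Gamma_n(\mathbf u)$ of a closed word $\mathbf u$ has as vertices the orbits of left or right special factors of length $n$. Its edges are the orbits of the factors of length greater than $n$ that contain special factors of length $n$ exactly as prefix and as suffix. It is *tree-like* if all its loops are $G$-palindromes and deleting them leaves a tree. The empty graph, which arises only for periodic words, counts as tree-like.

A closed word is *$G$-rich* if $\Gamma_n$ is tree-like for all $n\ge1$. It is *almost $G$-rich* if this holds for all large $n$.

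For a finite or infinite word $z$, let $c_z(n)$ be the number of orbits containing a factor of $z$ of length $n$. Let $p_z(n)$ be the number of these orbits that consist of $G$-palindromes. The *$G$-defect* of [PS2] can be written
$$D_G(w)=|w|-c_w(1)-\sum_{n\ge2}p_w(n).\tag{1}$$
The defect of an infinite word is the supremum of the defects of its factors.

### Previously known results

**Characterizations.** A closed word is $G$-rich if and only if its $G$-defect is zero. A closed, *uniformly recurrent* word is almost $G$-rich if and only if its $G$-defect is finite [PS2, §6]. A characterization by factor and palindromic complexities is known at lengths where $G^+$ acts freely on the factors, and for groups of order four [PS1].

For $G=\{\mathrm{id},R\}$, an exact formula for the defect was conjectured by Brlek and Reutenauer [BR] and proved by Balková, Pelantová and Starosta [BPS]. An analogue for general $G$ is asked for in [PS2, §9].

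**Existence.** If an almost $G$-rich word exists, then $G$ is generated by its involutive antimorphisms [PS2, §4]. Rich words are known for groups of order two, for dihedral groups [St], and for two actions of $(\mathbb Z/2)^3$ [PS2, §8]. Further rich and almost rich examples, for groups of order four and groups of dihedral type, appear in [PS3, DP].

The first open problem of [PS2, §9] asks whether a $G$-rich word exists for every $G$ generated by involutive antimorphisms, or at least for every finite Coxeter group. I know of no earlier general construction and no earlier counterexample.

### New results

Let $F_g(n)$ be the number of factors of $\mathbf u$ of length $n$ fixed by $g$, and put
$$T(n)=|G|+\sum_{g\in G^+}\bigl(F_g(n+1)-F_g(n)\bigr)-\sum_{g\in G^-}\bigl(F_g(n+1)+F_g(n)\bigr).$$
A factor of $w$ is *$G$-unioccurrent* in $w$ if words of its orbit occur at only one position of $w$.

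**Theorem A.** *Let $\mathbf u$ be any closed word. For $n\ge1$, the number $T(n)$ is a nonnegative multiple of $|G|$, and it vanishes exactly when $\Gamma_n(\mathbf u)$ is tree-like. Moreover,*
$$|G|\,D_G(\mathbf u)=\sum_{n\ge1}T(n).$$
*The following are equivalent:*

1. *$\mathbf u$ is almost $G$-rich;*
2. *$T(n)=0$ for all large $n$;*
3. *$D_G(\mathbf u)<\infty$;*
4. *in every sufficiently long prefix of $\mathbf u$, the longest $G$-palindromic suffix is $G$-unioccurrent.*

The next theorem makes the necessary condition of [PS2] an equivalence.

**Theorem B.** *The following are equivalent:*

1. *$G$ is generated by its involutive antimorphisms;*
2. *there is an almost $G$-rich word over $A$;*
3. *every word of $A^*$ is a factor of an aperiodic, uniformly recurrent, almost $G$-rich word over $A$;*
4. *there is an aperiodic, uniformly recurrent, $G$-rich word over $A\cup\{\sharp\}$, where $\sharp$ is a new letter fixed by $G$.*

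Often no extra letter is needed. Write $G_a$ for the stabilizer of a letter $a$.

**Theorem C.** *Let $S$ be a set of involutive antimorphisms generating $G$, and let $a\in A$. Suppose that distinct elements of $S\setminus G_a$ send $a$ into distinct $G_a$-orbits. Then there is a uniformly recurrent $G$-rich word over $A$. It can be chosen aperiodic if $|S|\ge3$ or $S\cap G_a\ne\emptyset$.*

*In particular, a $G$-rich word over $A$ exists in each of the following cases:*

- *$G$ is a finite Coxeter group whose reflections act as antimorphisms, and some letter has a parabolic stabilizer. This includes $A=G$ and every finite invariant spanning set of the reflection representation.*
- *$G=\mathrm{Sym}(A)\times\langle R\rangle$ is the group of all symmetries of $A^*$.*

In general, however, the extra letter cannot be dropped.

**Theorem D.** *There is a group $G\cong A_5\wr(\mathbb Z/2)$ on $120$ letters that is generated by involutive antimorphisms and admits no $G$-rich word over that alphabet.*

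*For every $B$, there is also a solvable group $G$ that contains $R$, is generated by involutive antimorphisms, and satisfies $D_G(w)>B$ for every word $w$ containing all letters of its alphabet.*

Finally we treat the last problem of [PS2, §9], on words that are almost rich for two groups.

**Theorem E.** *Let $H\le G$ have index $m$ and contain an antimorphism. For an involution $s$, let $\tau(s)$ be its number of 2-cycles on the cosets of $H$. There is a uniformly recurrent word over $A$ that is both almost $G$-rich and almost $H$-rich if and only if $G$ is generated by involutive antimorphisms $s_0,\dots,s_d$ with $\sum_i\tau(s_i)=m-1$.*

The discussion in [PS2, §9] concludes that a proper such subgroup must have index two. That conclusion fails for non-normal subgroups: every index $m\ge3$ occurs.

We do not classify all actions that admit a $G$-rich word over the given alphabet. In particular, Theorem C does not cover every permutation action of a Coxeter group.

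## 2. The defect formula

Let $z$ be a finite or infinite word and let $1\le n\le|z|$. Define a multigraph $X_n(z)$ as follows.

- Its vertices are the orbits of the factors of length $n$.
- Its edges are the orbits of the factors of length $n+1$ that are **not** $G$-palindromes. The edge $[e]$ joins the orbits of the prefix and the suffix of $e$ of length $n$.

The prefix and suffix of length $n$ of a $G$-palindrome are equivalent. Sliding a window along $z$ therefore shows that $X_n(z)$ is connected. Its cycle rank is
$$\beta_n(z)=c_z(n+1)-p_z(n+1)-c_z(n)+1\ \ge\ 0.\tag{2}$$
Put $\beta_n(z)=0$ for $n>|z|$.

The same graph, with the palindromic edges retained, appears in [BDP]. Summing cycle ranks of Rauzy graphs over all orders is a device used by Brlek and Li [BL].

**Proposition 1.** *For every finite or infinite word $z$, we have $D_G(z)=\sum_{n\ge1}\beta_n(z)$. If $w$ is a factor of $z$, then $D_G(w)\le D_G(z)$.*

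*Proof.* For finite $z$, the sum of (2) over $1\le n\le|z|$ telescopes to (1).

If $w$ is a factor of $z$ and $n\le |w|$, then $X_n(w)$ is a subgraph of $X_n(z)$, so $\beta_n(w)\le\beta_n(z)$. For infinite $z$ and fixed $n$, the two graphs coincide when $w$ is a long enough prefix. Monotone convergence finishes the proof. ∎

Now let $\mathbf u$ be closed, and let $Y_n$ be its subdivided Rauzy graph. The vertices of $Y_n$ are the factors of lengths $n$ and $n+1$. Each factor of length $n+1$ is joined by one edge to its prefix and by one edge to its suffix. The graph $Y_n$ is connected, and $G$ acts on it, with antimorphisms exchanging the two kinds of edges.

**Lemma 2.** *The following are equivalent: $\beta_n(\mathbf u)=0$; the quotient $Y_n/G$ is a tree; $\Gamma_n(\mathbf u)$ is tree-like.*

*Proof.* The graph $Y_n/G$ is obtained from $X_n(\mathbf u)$ by subdividing every edge and attaching one pendant edge for each palindromic orbit of length $n+1$. This gives the first equivalence.

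Suppose there is a special factor of length $n$. The special factors cut the Rauzy graph into paths, whose orbits are the edges of $\Gamma_n$. A morphism preserving such a path fixes it pointwise. An antimorphism preserving it reflects it about its midpoint. Hence $Y_n/G$ is a subdivision of the graph obtained from $\Gamma_n$ by replacing each $G$-palindromic loop with a pendant edge. That graph is a tree exactly when $\Gamma_n$ is tree-like.

If there is no special factor, then $Y_n$ is a cycle on which antimorphisms act as reflections, so $Y_n/G$ is a path. ∎

**Proof of Theorem A.** Let $c^+(n)$ count the $G^+$-orbits of factors of length $n$. A palindromic $G$-orbit is one $G^+$-orbit, and every other $G$-orbit splits into two. Thus $c^+=2c-p$, and (2) becomes
$$2\beta_n=c^+(n+1)-c^+(n)+2-p(n)-p(n+1).\tag{3}$$
Burnside's lemma, applied to $G^+$ and to $G$, gives
$$c^+(n)=\frac2{|G|}\sum_{g\in G^+}F_g(n),\qquad p(n)=2c(n)-c^+(n)=\frac2{|G|}\sum_{g\in G^-}F_g(n).$$
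So $T(n)=|G|\beta_n$. Proposition 1 and Lemma 2 now give every assertion except the equivalence with statement 4.

By [PS2, §6], $D_G(w)$ counts the nonempty prefixes of $w$ in which neither the last letter nor the longest $G$-palindromic suffix is $G$-unioccurrent. Only finitely many prefixes of $\mathbf u$ end in a $G$-unioccurrent letter. Hence statements 3 and 4 are equivalent. ∎

## 3. A lifting construction

Let $I=\{1,\dots,d\}$. For $d\ge2$, let $\mathbf y=y_0y_1\cdots$ be the fixed point of
$$\varphi(i)=1\,(i+1)\quad(i<d),\qquad\varphi(d)=1.$$
This is an Arnoux–Rauzy word, and we use the following standard facts [AR, DJP]. It is uniformly recurrent and closed under reversal. It has exactly one right special factor of each length, and that factor has all $d$ right extensions. The same holds on the left.

For $d=1$, put $\mathbf y=1^\omega$. In all cases $\mathbf y$ has $(d-1)n+1$ factors of length $n$.

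Every palindromic factor $v$ of $\mathbf y$ extends to a factor $ivi$. Indeed, if $v$ is not special, its unique left and right extensions agree. If $v$ is special, some $iv$ is right special, so $ivi$ occurs. Consequently:

> **(P)** The word $\mathbf y$ has arbitrarily long palindromic factors of even length, and arbitrarily long palindromic factors with any prescribed central letter.

The next lemma is a case of the minimality of finite group extensions of dendric shifts [BGNPP]. We include a direct proof.

**Lemma 3.** *Let $\pi:I^*\to K$ be a homomorphism onto a finite group. Let $g\in K$, and let $v$ be a prefix of $\mathbf y$. The lengths of the words $\alpha$ such that $\pi(\alpha)=g$ and $\alpha v$ is a prefix of $\mathbf y$ form an infinite set with bounded gaps.*

*Proof.* The case $d=1$ is clear, so let $d\ge2$. The map $\varphi$ is an automorphism of the free group on $I$. Composition with $\varphi$ therefore permutes the finite set of homomorphisms to $K$, and $\pi\varphi^j=\pi$ for arbitrarily large $j$.

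Choose such a $j$ for which $v$ is a prefix of $\varphi^{j-1}(1)$. Every $\varphi^j(i)$ begins with $\varphi^{j-1}(1)$. Hence, for every prefix $\alpha$ of $\mathbf y$,
$$\varphi^j(\alpha)\,v\text{ is a prefix of }\mathbf y,\qquad\pi(\varphi^j(\alpha))=\pi(\alpha).\tag{4}$$

Since $v$ was arbitrary, the values of $\pi$ on prefixes are closed under multiplication, so they form a subgroup. Every letter $i$ ends some prefix $\alpha i$, so this subgroup contains $\pi(i)=\pi(\alpha)^{-1}\pi(\alpha i)$. It therefore equals $K$.

Choose a prefix $v_0$ whose own prefixes take all values in $K$. The word $v_0$ occurs with bounded gaps, and along each occurrence the prefixes of $\mathbf y$ take all values in $K$. So prefixes of value $g$ occur with bounded gaps. Now apply (4). ∎

Let $s_0,\dots,s_d$ be involutive antimorphisms generating $G$, with repetitions allowed. Choose words $P,Q_1,\dots,Q_d$ with
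$$s_0(P)=P,\qquad s_i(Q_i)=Q_i,$$
where $P$ contains a letter from every orbit.

Define a homomorphism $\pi:I^*\to G^+$ by $\pi(i)=s_is_0$. It is onto, because $G^+$ is generated by the products $s_is_j=(s_is_0)(s_js_0)^{-1}$. Put
$$\Phi(\varepsilon)=P,\qquad\Phi(iv)=P\,Q_i\,\pi(i)\bigl(\Phi(v)\bigr).$$
Equivalently, $\Phi(vi)=\Phi(v)\cdot\pi(v)(Q_i)\cdot\pi(vi)(P)$. As $v$ runs over the prefixes of $\mathbf y$, the words $\Phi(v)$ converge to the *lift*
$$\mathbf u=\prod_{j\ge0}g_j(PQ_{y_j}),\qquad g_j=\pi(y_0\cdots y_{j-1}).$$
An occurrence of $v$ at position $j$ of $\mathbf y$ gives an occurrence of $g_j(\Phi(v))$ in $\mathbf u$. This construction is a group-twisted form of the class P morphisms of [HKS].

**Lemma 4.** *The lift $\mathbf u$ is uniformly recurrent, closed, and contains every letter. If $v$ is a palindrome, then $\Phi(v)$ is a $G$-palindrome.*

*Proof.* Write $\tilde v=R(v)$, and let $\rho_v=s_0\pi(v)^{-1}=\pi(\tilde v)s_0\in G^-$. We claim that
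$$\rho_v(\Phi(v))=\Phi(\tilde v).\tag{5}$$
This holds for $v=\varepsilon$. Since $\rho_{iv}=\rho_v\pi(i)^{-1}=\pi(\tilde v)s_i$ and $s_i(P)=\pi(i)(P)$, induction gives
$$\rho_{iv}(\Phi(iv))=\Phi(\tilde v)\cdot\pi(\tilde v)(Q_i)\cdot\pi(\tilde vi)(P)=\Phi(\tilde vi).$$
This proves (5), and with it the last assertion.

Every factor of $\mathbf u$ lies in $\Phi(v)$ for some prefix $v$ of $\mathbf y$. By Lemma 3, each $g(\Phi(v))$ with $g\in G^+$ occurs in $\mathbf u$ with bounded gaps. So $\mathbf u$ is uniformly recurrent and its language is $G^+$-invariant.

Since $\tilde v$ occurs in $\mathbf y$, equation (5) shows that an image of $\Phi(v)$ under an element of $G^-$ also occurs. Thus $\mathbf u$ is closed. It contains every letter by the choice of $P$. ∎

## 4. Almost rich words over the given alphabet

We prove the implication 1 ⇒ 3 of Theorem B. Let $s_0,\dots,s_d$ be involutive antimorphisms generating $G$, with $d\ge1$. Let $w$ be the prescribed word, extended so that it contains every letter. Fix distinct letters $a,b$ and set
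$$x_i=w\,a^{d-i}\,b\,a^{i+1},\qquad Q_i=x_i\,s_i(x_i)\quad(0\le i\le d),\qquad P=Q_0.$$
Let $\mathbf u$ be the lift. It begins with $w$, and all the words $PQ_i$ have the same length $L$.

**Counting factors.** A factor of $\mathbf u$ of length $N$ is $G^+$-equivalent to a factor of some $\Phi(v)$ that starts in one of the first $L$ positions. Here $v$ is a factor of $\mathbf y$ of length $\lceil N/L\rceil+1$. Hence
$$c^+(N)\le L\bigl((d-1)(\lceil N/L\rceil+1)+1\bigr)=(d-1)N+O(1).\tag{6}$$

**Counting palindromes.** Let $0\le i\le d$. By (P) and Lemma 4, $\mathbf u$ contains arbitrarily long $G$-palindromes with central factor $g(Q_i)$ for some $g\in G^+$. Taking central factors gives such a palindrome of every even length at least $|P|$.

The left half of this palindrome ends with a run of exactly $i+1$ equal letters. This property is $G^+$-invariant, and equivalent $G$-palindromes are $G^+$-equivalent. So different values of $i$ give different orbits, and for all large $n$,
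$$p(n)+p(n+1)\ge d+1.\tag{7}$$

**Conclusion.** Summing (3) gives
$$\sum_{n=1}^{N-1}\Bigl(2\beta_n+\bigl(p(n)+p(n+1)-d-1\bigr)\Bigr)=c^+(N)-c^+(1)-(d-1)(N-1).$$
The right side is bounded above by (6). Both terms in each summand are eventually nonnegative integers. Therefore, for all large $n$,
$$\beta_n=0,\qquad p(n)+p(n+1)=d+1.\tag{8}$$
By Lemma 2, $\mathbf u$ is almost $G$-rich.

By repeating a generator we can take $d\ge2$. Then (3) and (8) show that $c^+$ is unbounded, so $\mathbf u$ is aperiodic. ∎

## 5. Rich words: proofs of Theorems C and B

To obtain defect zero we must also control short factors. We choose the lift so that its sequence of two-letter orbits is rich in the classical sense. This extends the use of the difference sequence of a binary word in [PS3].

### Step 1: the word

Let $b_1,\dots,b_k,b_{k+1}=a$ represent the orbits of letters.

- If $k\ge1$, choose any $s_0\in S$ and put $S'=S$.
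- If $k=0$, choose $s_0\in S$ with $s_0(a)\ne a$, and put $S'=S\setminus\{s_0\}$.

If $S'$ is empty, then $G=\{\mathrm{id},s_0\}$ and $A=\{a,s_0(a)\}$, and $(a\,s_0(a))^\omega$ is $G$-rich. Assume from now on that $S'\ne\emptyset$.

List the elements of $S'$ that move $a$ as $s_1,\dots,s_r$, without repetition. List those that fix $a$ as $s_{r+1},\dots,s_{r+M}$, with repetition allowed. Put $d=r+M$. We can arrange $d\ge2$ if $|S|\ge3$ or $S\cap G_a\neq\emptyset$. Set
$$x=b_1\cdots b_ka,\qquad P=s_0(x)\,x,$$
$$Q_i=\varepsilon\quad(1\le i\le r),\qquad Q_{r+m}=a^{m-1}\quad(1\le m\le M).$$
Let $\mathbf u$ be the lift.

The *pattern* of a word $w_0w_1w_2\cdots$ is the word $[w_0w_1][w_1w_2]\cdots$, whose letters are orbits. Equivalent finite words have equal or mutually reversed patterns. Put
$$e_0=[s_0(b_1)b_1],\qquad e_j=[b_jb_{j+1}]\quad(1\le j\le k),$$
$$t_i=[a\,s_i(a)]\quad(1\le i\le r),\qquad f=[aa].$$

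These symbols are pairwise distinct. The orbits of their letters, and whether their two letters are equal, distinguish them except when the underlying sets are $\{a,s(a)\}$ and $\{a,t(a)\}$ for distinct $s,t\in S\setminus G_a$. Suppose $g$ maps the first set to the second. Replacing $g$ by $gs$ if necessary, we get $g(a)=a$ and $g(s(a))=t(a)$. This contradicts the hypothesis.

Put $E=e_k\cdots e_1e_0e_1\cdots e_k$ and $t_{r+m}=f^m$. The word $P$ has pattern $E$ and ends in $a$, while $\pi(i)(P)=s_i(P)$ begins with $s_i(a)$. So the pattern of $\mathbf u$ is
$$\mathbf z=\sigma(\mathbf y),\qquad\text{where }\sigma(i)=E\,t_i,$$
and the pattern of $\Phi(v)$ is $\sigma(v)E$. We call the displayed occurrences of $E$ and $t_i$ *blocks*.

The word $\mathbf z$ is recurrent and closed under reversal. Its blocks determine $\mathbf y$, so $\mathbf z$ and $\mathbf u$ are aperiodic when $d\ge2$.

### Step 2: the pattern is rich

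In this step the group is $\{\mathrm{id},R\}$. Thus $c^+$ and $p$ are the ordinary factor and palindromic complexities of $\mathbf z$. We show that $\beta_n(\mathbf z)=0$ for all $n\ge1$.

The graph $X_1(\mathbf z)$ is the path $e_0,\dots,e_k$ with the remaining letters attached to $e_k$ as leaves. So $\beta_1=0$. Let $n\ge2$. We first prove
$$c^+(n+1)-c^+(n)\le r-1+\min(n+1,M).\tag{9}$$

If a factor ends with some $e_j$, its last two letters determine its final position within the block $E$. Consequently a right special factor of length $n$ has one of two forms:

- it is $f^n$, with $n<M$;
- it is $w'f^j$, where $w'$ ends at the end of a block $E$ and $0\le j\le\max(M-1,0)$.

If $d=1$, no factor of length $n$ is right special, and (9) holds. For $d\ge2$, let $Z$ be the left-infinite word having $\sigma(v)E$ as a suffix for every right special factor $v$ of $\mathbf y$. We claim that in the second form above, $w'$ is a suffix of $Z$.

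Take two sufficiently late occurrences of $w'f^j$ followed by different letters. They give factors $v_1i_1$ and $v_2i_2$ of $\mathbf y$, with $|v_1|=|v_2|=n$ and $i_1\ne i_2$, such that $w'$ is a suffix of both $\sigma(v_1)E$ and $\sigma(v_2)E$.

The longest common suffix $v$ of $v_1$ and $v_2$ is right special. So the claim holds if $w'$ is a suffix of $\sigma(v)E$. Otherwise $v$ is preceded in $v_1,v_2$ by distinct letters $h_1,h_2$. Since $t_{h_1}$ and $t_{h_2}$ are distinct and contain no letter $e_j$, the word $w'$ is a suffix of both $t_{h_1}\sigma(v)E$ and $t_{h_2}\sigma(v)E$.

Now $v$ is left special, so some $vi$ has all left extensions. The letter $i$ differs from $i_1$ or from $i_2$. Hence $h_1v$ or $h_2v$ is right special, and the claim follows.

Every right special factor of length $n$ is therefore a suffix of $Z$, or of some $Zf^j$ with $1\le j<M$. The suffix of $Z$ has at most $r+\min(M,1)$ right extensions. If $M\ge1$, there are at most $\min(n,M-1)$ other such suffixes, and each has at most two right extensions. This proves (9).

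Next, (P) gives a palindrome of $\mathbf z$ of length $n$ or $n+1$ centred at each of the blocks
$$E,\qquad t_i\quad(i\le r),\qquad f^m\quad(1\le m\le\min(n+1,M)).$$
These palindromes are distinguished by their central letter or their central run of $f$'s. Thus
$$p(n)+p(n+1)\ge1+r+\min(n+1,M).$$
Together with (3) and (9), this gives $\beta_n(\mathbf z)=0$.

By Proposition 1, every prefix of $\mathbf z$ of length $\ell$ has $\ell$ distinct nonempty palindromic factors.

### Step 3: lifting the palindromes

Consider an occurrence in $\mathbf z$ of a nonempty palindrome $q$ other than the single letters $e_1,\dots,e_k$. We claim that the corresponding factor of $\mathbf u$ is a $G$-palindrome.

If $q=f^j$, that factor is equivalent to $a^{j+1}$, which is fixed by $s_{r+1}$.

Otherwise $q$ is centred at the centre of a block. Indeed, $ff$ is the only square of a letter in $\mathbf z$, and each $e_j$ with $j\ge1$ has distinct neighbours. If the centre lies in a run of $f$'s, then $q$ contains that whole run symmetrically. There are now two cases.

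* **The end letters of $q$ are not $f$.** Complete the outer blocks $E$, or add the two neighbouring blocks $E$ if $q$ ends in some $t_i$. This exhibits $q$ as a central factor of $\sigma(v)E$ for a palindrome $v$. The corresponding factor of $\mathbf u$ is central in some $g(\Phi(v))$, so it is a $G$-palindrome by Lemma 4.

* **The end letters of $q$ are $f$.** Then $q=f^j\sigma(v)Ef^j$ for a palindrome $v$. The corresponding factor is $b^jV(b')^j$, where $V=g(\Phi(v))$ has first letter $b$ and last letter $b'$. An antimorphism fixing $V$ exchanges $b$ and $b'$, so it fixes the whole factor.

Let $W$ be a prefix of $\mathbf u$ with $|W|\ge|P|$. Its pattern has $|W|-1$ distinct nonempty palindromic factors. All but $k$ of them lift to $G$-palindromic factors of $W$ of length at least two. Distinct palindromic patterns have inequivalent lifts. By (1),
$$D_G(W)\le|W|-(k+1)-(|W|-1-k)=0.$$
Thus $\mathbf u$ is $G$-rich, by Proposition 1 and Lemma 2.

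### Step 4: the special cases

Let $(G,S)$ be a finite Coxeter system in which some letter has a parabolic stabilizer. After translating that letter, we may assume $G_a=\langle J\rangle$ with $J\subseteq S$.

Suppose $s,t\in S\setminus J$ and $t(a)\in G_a\,s(a)$. Then $t\in G_asG_a\subseteq\langle J\cup\{s\}\rangle$. Since $S$ is a minimal generating set, $t=s$. So the hypothesis of Theorem C holds. Stabilizers are trivial in the regular action, and stabilizers of vectors in the reflection representation are parabolic [Hu, §1.12].

For $\mathrm{Sym}(A)\times\langle R\rangle$ with $A=\{1,\dots,m\}$, take $a=1$ and $S=\{R\}\cup\{R\circ(i\ i{+}1):i<m\}$. Only one element of $S$ moves $a$. This completes the proof of Theorem C. ∎

**Proof of Theorem B.** Section 4 proves 1 ⇒ 3, and 3 ⇒ 2 is trivial. Theorem C with $a=\sharp$ gives 1 ⇒ 4, because then $S\subseteq G_a$. The implications 2 ⇒ 1 and 4 ⇒ 1 are the necessary condition from [PS2, §4]. ∎

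## 6. An obstruction: proof of Theorem D

Let $K$ be a finite group, $K'$ its commutator subgroup, and $\operatorname{rk}K$ its least number of generators. Put $A=K\times\{0,1\}$, and call the second coordinate of a letter its *type*. The group
$$U=\{(k,l)\in K\times K:kl\in K'\}$$
acts by morphisms, with $(k,l)$ sending $(x,0)\mapsto(kx,0)$ and $(x,1)\mapsto(lx,1)$.

Let $\Theta$ be the antimorphism $(x,i)\mapsto(x,1-i)$. Then $\Theta(k,l)\Theta=(l,k)$. Define
$$G_1=U\rtimes\langle\Theta\rangle,\qquad G_2=G_1\times\langle R\rangle.$$

Both groups are generated by involutive antimorphisms. Indeed, each $(k,k^{-1})\Theta$ is one, and the group they generate contains $\Theta$ and every $(k,k^{-1})$. It therefore contains
$$(k,k^{-1})(l,l^{-1})\bigl((lk)^{-1},lk\bigr)=(klk^{-1}l^{-1},1),$$
and hence $K'\times1$. Since $(k,l)=(kl,1)(l^{-1},l)$, it contains $U$.

**Proposition 5.** *Let $G=G_1$, or let $G=G_2$ with $|K|$ odd. Every finite word $w$ containing all letters satisfies*
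$$D_G(w)\ge\operatorname{rk}K-2[K:K']+1.$$

*Proof.* A *bridge* is a word $(x,i)\,v\,(x',i)$, where $x\ne x'$ and $v$ is a possibly empty word of letters of type $1-i$. Its *label* is $x^{-1}x'$. Elements of $G$ send bridges to bridges, and preserve labels up to inversion.

The successive letters of type $0$ in $w$ run through all of $K\times\{0\}$. So the labels of the bridges in $w$ generate $K$, and $w$ contains bridges from at least $\operatorname{rk}K$ orbits.

No bridge is a $G$-palindrome. An antimorphism fixing a bridge would preserve types, which is impossible in $G_1$. In $G_2$ it would give $k\in K$ with $kx=x'$ and $kx'=x$. Then $k$ would have order two, whereas $|K|$ is odd.

For each orbit of bridges met by $w$, mark the position at which its first occurrence ends. At most one bridge ends at any position, so there are at least $\operatorname{rk}K$ marked positions.

Read $w$ from left to right. By Proposition 1, the defect never decreases. Since $G$ is transitive on $A$, formula (1) shows that the defect increases at a marked position unless a $G$-palindrome $q$ with $|q|\ge2$, from a new orbit, ends there.

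Suppose that this happens, and let $V$ be the bridge ending at that position. We know $q\ne V$. If $q$ were longer than $V$, it would have a prefix equivalent to $V$ that ends earlier, contrary to the marking. So $q$ is a proper suffix of $V$.

The first and last letters of $q$ then have different types. An antimorphism fixing $q$ must exchange the types, so $q$ has equally many letters of each type. Hence $q$ is a *mixed pair*, that is, a two-letter word containing both types.

There are at most $2[K:K']$ orbits of mixed pairs, since $U$ has index $[K:K']$ in $K\times K$. Moreover, $q$ is not the first mixed pair of $w$, because $V$ begins with an earlier one. So the defect fails to increase at no more than $2[K:K']-1$ marked positions. ∎

**Proof of Theorem D.** For $K=A_5$ we have $K'=K$ and $\operatorname{rk}K=2$. Then $G_1=A_5\wr(\mathbb Z/2)$ acts on $120$ letters, and every word containing all letters has positive defect. By Theorem A, there is no $G_1$-rich word.

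For the second assertion, take $K=\mathbb F_7^{\,r}\rtimes\mathbb Z/3$, with a generator of $\mathbb Z/3$ acting as multiplication by $2$. Then $|K|$ is odd, $K'=\mathbb F_7^{\,r}$ has index three, and $G_2$ is solvable. Schreier's bound gives $r\le3(\operatorname{rk}K-1)+1$. So the lower bound in Proposition 5 tends to infinity with $r$. ∎

## 7. Subgroups: proof of Theorem E

Let $\mathbf u$ be closed under $G$ and uniformly recurrent. Take $n$ so large that every factor of length $n$ contains all letters. Then $G^+$ acts freely on the factors of lengths $n$ and $n+1$. At these lengths $c_H^+=m\,c_G^+$, and each $G$-palindrome has a stabilizer $\{\mathrm{id},s\}$ with $s$ an involutive antimorphism.

If $w$ is such a palindrome, then $g(w)$ is an $H$-palindrome exactly when $Hgs=Hg$. So $[w]$ contains $m-2\tau(s)$ palindromic $H$-orbits.

Choose one representative of each palindromic $G$-orbit of length $n$ or $n+1$, and let $\theta_1,\dots,\theta_q$ be the involutions fixing them. Applying (3) to both groups gives
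$$\beta_n^H=m\,\beta_n^G+\sum_{i=1}^q\tau(\theta_i)-(m-1).\tag{10}$$

**Sufficiency.** If $d=0$, then $H=G$ and Theorem B applies. Otherwise use the word of Section 4 for the given $s_0,\dots,s_d$.

By (8), for large $n$ the palindromic orbits are exactly the $d+1$ orbits constructed there. The involution fixing the $i$th palindrome also fixes its central factor $g(Q_i)$. That factor contains all letters, so the involution is $gs_ig^{-1}$. Since $\tau$ is invariant under conjugation, (8) and (10) give $\beta_n^H=\beta_n^G=0$.

**Necessity.** Take $n$ large with $\beta_n^G=\beta_n^H=0$. By (10), it suffices to choose the representatives so that the $\theta_i$ generate $G$. We use a standard argument for groups acting on graphs [Se].

By Lemma 2, $Y_n/G$ is a tree. Lift it, edge by edge, to a subtree $\mathcal T\subseteq Y_n$ that contains exactly one vertex or edge from each orbit. Let $G_0$ be generated by the stabilizers of the vertices of $\mathcal T$.

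Every edge of $Y_n$ at a vertex $t\in\mathcal T$ is the image of an edge of $\mathcal T$ under an element fixing $t$. Since $Y_n$ is connected, it follows that $Y_n=G_0\mathcal T$. For any $g\in G$ we then have $g(t)=g'(t)$ for some $g'\in G_0$, so $g\in G_0$.

Thus $G_0=G$. The vertices of $\mathcal T$ with nontrivial stabilizer are exactly its $G$-palindromes, and these are the required representatives. ∎

For example, let $m\ge3$, and let $G=S_m$ act on $m$ letters with odd permutations acting as antimorphisms. Take $H=S_{m-1}$. Each of the $m-1$ adjacent transpositions has $\tau=1$, so the index $m$ occurs. For $m=3$, the word $(012)^\omega$ is already an example.
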